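\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\ex}{ex}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yes}{\textup{Yes}}
\newcommand{\no}{\textup{No}}

\begin{document}

\title{Nearly Optimal Distribution-Free Testing\\ for Every Function Class}
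\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We characterize the sample complexity of distribution-free sample-based testing for \emph{every} class of Boolean functions, up to one logarithmic factor and a factor $2$ in the distance. For classes with certificates of bounded size, the logarithmic factor becomes a constant. The complexity is a fractional Helly number of the class, and it is attained by checking whether the sample is consistent with the class. In particular, any tester with $m$ samples can be replaced by this one-sided tester with $O(m\log m)$ samples, improving the nearly quadratic bound of Goldreich and Ron (2016). Thus the logarithmic saving in support size testing is the largest that two-sided error gives for any class.
\end{abstract}

\section{Introduction}

The number of samples needed to learn a class of functions is governed by its VC dimension. Goldreich, Goldwasser, and Ron \cite{GGR98} asked when it is cheaper to \emph{test} membership in the class. In the model that corresponds to PAC learning, no analogous characterization of testing has been available \cite{BFH21,FH25,CFH+26}.

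\begin{problem}[Distribution-free sample-based testing]
Let $\cH$ be a nonempty class of Boolean functions on a countable set $\cX$. Given independent samples $(x,f(x))$ with $x\sim p$, where both $f$ and $p$ are unknown, decide with probability at least $2/3$ between
\[
\textup{Yes: } f\in\cH \qquad\text{and}\qquad \textup{No: } \dist_p(f,\cH)>\eps,
\]
where $\dist_p(f,\cH)=\inf_{g\in\cH}\Pr_{x\sim p}[f(x)\neq g(x)]$. We write $m_\eps(\cH)$ for the least positive number of samples that suffices.
\end{problem}

Every class has an obvious tester, the \emph{consistency tester}: accept if and only if some $g\in\cH$ agrees with all the samples. It is optimal for juntas \cite{BHK26} and for halfspaces \cite{CFH+26}. It is not optimal for the class $\cH_n=\{f\colon |f^{-1}(1)|\le n\}$ on $\mathbb N$. There it needs $\Theta(n/\eps)$ samples, whereas the work on support size testing \cite{VV11,GR16,WY19,FH25}, completed by Wang \cite{Wan26}, gives $\Theta(\frac{n}{\eps\log n})$. Chen, Ferreira Pinto Jr., Harms, Patel, and Servedio \cite{CFH+26} ask when the consistency tester is optimal. The only bound we know for all classes allows a nearly quadratic gap \cite{GR16}. We show that the gap is always at most logarithmic, and that it is constant when certificates have bounded size.

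Given $f$, call a finite set or tuple of points \emph{consistent} if some $g\in\cH$ agrees with $f$ on it, and a \emph{certificate} otherwise. The \emph{certificate size} of $\cH$ is the supremum, over all $f$, of the sizes of inclusion-minimal certificates (cf.\ the dual Helly number of \cite{BHMZ20}). The next parameter is named after the fractional Helly theorem \cite{KL79}.

\begin{definition}[Fractional Helly number]\label{def:h}
Let $h_\eps(\cH)$ be the least integer $t\ge1$ with the following property, or $\infty$ if there is none. For every $f$ and every finite sequence $x_1,\dots,x_N\in\cX$, if more than half of the $N^t$ tuples $(x_{i_1},\dots,x_{i_t})$ are consistent, then some $g\in\cH$ agrees with $f$ on at least $(1-\eps)N$ terms of the sequence.
\end{definition}

\begin{theorem}[Sample complexity of testing]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\cH$ have certificate size at most $k$ and VC dimension at most $d$, where $k,d\in\{1,2,\dots,\infty\}$. For every $0<\eps<1/2$,
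\[
\frac{c\cdot h_{2\eps}(\cH)}{\min\{\log(2h_{2\eps}(\cH)),\ \log(2kd),\ k\}}\ \le\ m_\eps(\cH)\ \le\ 2h_\eps(\cH).
\]
The upper bound is achieved by the consistency tester. If $h_{2\eps}(\cH)=\infty$, then $m_\eps(\cH)=\infty$.
\end{theorem}

The upper bound is almost immediate from the definition; our contribution is the lower bound. Neither bound can be improved in general.
\begin{enumerate}
\item The class $\cH_n$ has $k=n+1$, $d=n$, and $h_{2\eps}=\Theta(n/\eps)$ for $\eps\le1/4$. By \cite{Wan26}, it attains the lower bound up to a constant factor for all $n\ge2$ and all such $\eps$.
\item Halfspaces attain the upper bound up to a constant factor \cite{CFH+26}.
\item The term $k$ cannot be replaced by $o(k)$; see Appendix~\ref{app:tight}.
\end{enumerate}
We do not know whether $\log(2kd)$ can be replaced by $\log(2d)$.

\subsection{Generalization: A lower bound for each instance}

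Theorem~\ref{thm:main} follows from a statement about a single distribution. Let $\cA$ be a nonempty family of subsets of $\cX$. Call a finite set \emph{consistent} if it lies in a member of $\cA$, and define certificates and certificate size accordingly.

\begin{theorem}[Instance-wise lower bound]\label{thm:core}
Let $\cA$ have certificate size at most $k$ and VC dimension at most $d$, where $k,d\in\{1,2,\dots,\infty\}$, and let $0<\gamma<1$. Let $p$ be a finitely supported distribution such that $t\ge1$ independent samples from $p$ are consistent with probability at least $1/2$. Suppose an algorithm takes $m\ge1$ samples from a distribution $q$ and, with probability at least $2/3$,
\begin{enumerate}
\item accepts whenever $\supp(q)$ is a consistent finite set, and
\item rejects whenever $q\ge(1-\gamma)p$ pointwise.
\end{enumerate}
Then, with an absolute implied constant,
\[
m=\Omega\left(\frac{\gamma t}{\min\{\log(2t),\ \log(2kd),\ k\}}\right).
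\]
\end{theorem}

Hence Theorem~\ref{thm:main} also holds for testing whether a distribution is supported inside a member of $\cA$, which includes support size testing. Moreover, $2\eps$ can be replaced by $\eps/(1-\gamma)$ at the cost of a factor $\gamma$. In this generality, some slack in the distance is necessary.\footnote{Consider testing support size $n$ on a domain of $2n$ points, with $\eps=1/2-n^{-2}$. Every $\eps$-far distribution is within $2n^{-2}$ of uniform, so a uniformity tester with $O(\sqrt n)$ samples \cite{Pan08} suffices. The consistency tester needs more than $n$ samples.}

\subsection{Implications in one-sided testing and testing versus learning}

Goldreich and Ron \cite{GR16} turned any distribution-free tester with $m$ samples into a one-sided tester, for the uniform distribution, with $\widetilde O(m^2)$ samples. We obtain the optimal overhead, under all distributions.

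\begin{theorem}[Two-sided versus one-sided error]\label{thm:onesided}
If $\cH$ can be tested at distance $\eps$ with $m\geq 1$ samples, then the consistency tester tests $\cH$ at distance $2\eps$ with $O(m\cdot\min\{\log(2m),\log(2kd),k\})$ samples.
\end{theorem}
\begin{proof}
Let $h=h_{2\eps}(\cH)$. Theorem~\ref{thm:main} gives $h=O(m\log(2h))$, so $\log(2h)=O(\log(2m))$. Substitute this into the lower bound of Theorem~\ref{thm:main}, and use $2h$ samples (Fact~\ref{fact:upper}).
\end{proof}

For bounded $k$, two-sided error therefore gains only a constant factor. We also show that all such classes are polynomially easier to test than to learn, since learning takes $\Omega(d/\eps)$ samples for $d\ge 2$ and small $\eps$.

\begin{theorem}[Bounded certificates make testing easier than learning]\label{thm:local}
If $k$ and $d$ are finite, then $m_\eps(\cH)\le 2h_\eps(\cH)=O(k^3d^{1-1/k}/\eps)$.
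\end{theorem}

Earlier general bounds of this form have the domain size in place of $d$ \cite{CFP24}. Here are two examples.
\begin{enumerate}
\item Monotone functions on a poset of width $w$ have $k=2$ and $d=w$. We get $O(\sqrt w/\eps)$ samples, improving $O(\sqrt{|\cX|}/\eps)$ from \cite{BFH21}.
\item Let $F$ be a fixed graph with $k\ge2$ edges. The $F$-free graphs on $n$ vertices, viewed as functions on pairs, have VC dimension equal to the Tur\'an number $\ex(n,F)$. We get $O(\ex(n,F)^{1-1/k}/\eps)$ samples. Fei \cite{Fei26} proved this for trees and for the $4$-cycle, and proved $O(n^{2-2/k}/\eps)$ in general. Our bound improves the latter polynomially for every bipartite $F$.
\end{enumerate}
For every poset and every $F$, Theorem~\ref{thm:onesided} shows that the consistency tester is optimal up to constant factors in the sample size and the distance.

\subsection{Techniques}

We outline the proof of Theorem~\ref{thm:core} for constant $\gamma$. The construction itself is in Section~\ref{sec:hard}.

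\paragraph{The approaches of \cite{GR16} and \cite{BFH21}.}
The uniform distribution on $t$ samples from $p$ is likely to be a Yes-instance. It looks like $p$ until a point repeats, which gives a lower bound of about $\sqrt t$; this is the idea behind the quadratic bound of \cite{GR16}. Blais, Ferreira Pinto Jr., and Harms \cite{BFH21} instead embed hard instances for support size into a set whose small subsets are shattered, and label the set at random. This needs the shattered subsets to have size not far below the VC dimension on that set. It does not apply to monotone functions, for example.

\paragraph{Step 1: Hiding a copy of $p$.}
An \emph{atom} is a point drawn from $p$ together with a random weight, its expected number of appearances in the sample. Our No-instance is the measure $sp$ plus some atoms of small total weight. Since it contains a copy of $p$, it must be rejected, and no shattering is needed. Our Yes-instance consists of atoms only. We match $L$ moments of the weights, as in \cite{RRSS09,VV11,WY19}, treating $sp$ as atoms of infinitesimal weight. This takes $O(sL)$ atoms. With $L\asymp\log t$ the two instances are indistinguishable, and with $s\asymp t/L$ the atoms are likely to be consistent. This gives $\Omega(t/\log t)$.

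\paragraph{Step 2: A tower of scales.}
To do better, we need fewer atoms, and so fewer matched moments. We build a tower of weight distributions, in which level $i$ matches $2^iL$ moments and uses $O(4^isL)$ atoms. A high level $J$ fools the tester but has too many atoms to be consistent. Level $0$ is consistent but may be detected. The levels are compatible atom by atom. We may \emph{coarsen} an atom of level $i$, deleting it with probability $3/4$ and otherwise moving it to level $i-1$. This changes the law of the sample by at most $2^{-2^{i-1}L}$.

\paragraph{Step 3: Coarsening only where needed.}
We start at level $J$ and adaptively coarsen atoms that obstruct consistency. One strategy attacks a single certificate at a time, and coarsens at most $k4^{ik}$ atoms of level $i$ in expectation. A second strategy coarsens $O(k^3d\,4^i)$. Neither count depends on $t$, and the cost of a step decreases doubly exponentially in $i$. So $L\asymp k$ suffices for the first strategy, and $L\asymp\log(2kd)$ for the second.

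\subsection{Related Work}

The Chebyshev polynomials behind the tower are those used in the upper bounds of \cite{WY19,FH25,Wan26}, and Wang's tester also uses a geometric sequence of scales. Our second strategy is modeled on Clarkson's algorithm for linear programming \cite{Cla95}. Lemma~\ref{lemma:round} combines the rounding of a vote to a member of the class, from \cite{BHMZ20}, with uniform convergence on the set of frequently misclassified points, as in \cite{AHLZ24}. To our knowledge, the compatible tower and its adaptive coarsening are new.

\section{Preliminaries}

Logarithms are to base $2$. For a finite measure $\xi$ on $\cX$ with total mass $|\xi|$, a \emph{Poisson sample} of $\xi$ is a multiset that contains each $x$ independently $\Poi(\xi(x))$ times. Equivalently, it consists of $\Poi(|\xi|)$ independent samples from $\xi/|\xi|$. We use the standard bound $d_{\textup{TV}}(\Poi(u),\Poi(v))\le|u-v|$.

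\begin{fact}\label{fact:upper}
The consistency tester with $2h_\eps(\cH)$ samples tests $\cH$ at distance $\eps$.
\end{fact}
\begin{proof}
Let $t=h_\eps(\cH)<\infty$ and $\dist_p(f,\cH)>\eps$. Suppose $t$ samples are consistent with probability greater than $1/2$. Both strict inequalities persist when $p$ is replaced by a sufficiently close distribution that is uniform on a finite sequence. This contradicts Definition~\ref{def:h}. Hence $2t$ samples are consistent with probability at most $1/4$. Yes-instances are always accepted.
\end{proof}

\begin{fact}\label{fact:vc}
There is an absolute constant $C_0\ge1$ with the following property. If $\cA$ has VC dimension at most $d$, where $d\geq1$, and $X_1,\dots,X_N\sim p$ are independent, then for every fixed $B\subseteq\cX$,
\[
\E\sup_{A\in\cA}\Bigl|Np(B\setminus A)-|\{i\colon X_i\in B\setminus A\}|\Bigr|\le C_0\sqrt{dNp(B)}.
\]
\end{fact}
\begin{proof}
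For $B=\cX$ this is \cite[Theorem 8.3.23]{Ver18}. In general, condition on the number $N_B$ of samples in $B$ and apply that case to $p(\cdot\mid B)$. Both $\E\sqrt{N_B}$ and $\E|N_B-Np(B)|$ are at most $\sqrt{Np(B)}$.
\end{proof}

\begin{lemma}\label{lemma:round}
Let $C_1=4C_0^2$. Let $\cA$ have certificate size at most $k$ and VC dimension at most $d$, both finite. Let $S$ be a sequence of $N$ independent samples from a finitely supported $p$, and let $\cE$ be a set of outcomes of probability at least $1/2$. For each $S\in\cE$, fix $A_S\in\cA$, and let $Y$ be the number of terms of $S$ outside $A_S$. Then some $A^*\in\cA$ contains $\supp(p)\cap\bigcap_{S\in\cE}A_S$ and satisfies
\[
Np(\cX\setminus A^*)\le 2k\E[Y\mid\cE]+C_1k^2d.
\]
\end{lemma}
\begin{proof}
Let $B=\{x\in\supp(p)\colon\Pr[x\notin A_S\mid\cE]\ge1/k\}$. By the union bound, any $k$ or fewer points of $\supp(p)\setminus B$ lie in a common $A_S$. So this finite set contains no minimal certificate, and it lies in some $A^*\in\cA$. This gives the required containment. For $u=Np(B)\ge Np(\cX\setminus A^*)$, Fact~\ref{fact:vc} gives
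\[
\frac uk\le\E[Np(B\setminus A_S)\mid\cE]\le\E[Y\mid\cE]+2C_0\sqrt{du}\le\E[Y\mid\cE]+\frac u{2k}+2C_0^2kd.
\]
Rearranging proves the bound.
\end{proof}

For a finitely supported signed measure $\mu$ on $[0,\infty)$ and an integer $j\ge1$, put
\[
\kappa_j(\mu)=\int\frac{e^{-w}w^{j-1}}{j!}\,d\mu(w),\qquad\text{with }0^0=1.
\]

\begin{lemma}[Tower of measures]\label{lemma:tower}
Let $0<\gamma<1$, and let $L\ge1$ and $J\ge0$ be integers. Put $L_i=2^iL$ and $a_i=\gamma/(2^{16}4^iL)$. There are finitely supported nonnegative measures $\mu_0,\dots,\mu_{J+1}$ on $[0,\infty)$, each of mass at most $2$, such that
\begin{equation}\label{eq:zero}
\mu_{J+1}(\{0\})=1,\qquad \mu_{J+1}((0,\infty))\le\gamma/200,
\end{equation}
and, for $0\le i\le J$,
\begin{equation}\label{eq:close}
\supp(\mu_i)\subseteq[a_i,\infty),\qquad \sum_{j\ge1}|\kappa_j(\mu_i)-\kappa_j(\mu_{i+1})|\le4\cdot2^{-L_i}.
\end{equation}
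\end{lemma}
\begin{proof}
The proof is deferred to Appendix~\ref{app:tower}.
\end{proof}

\section{The Hard Instances}\label{sec:hard}

Fix $\cA,k,d,p,t,\gamma$ as in Theorem~\ref{thm:core}. Let
\[
L=\min\bigl\{\lceil\log(2t)\rceil,\ 3k+8,\ \lceil\log(2^{11}C_1k^3d)\rceil\bigr\},
\]
and let $J\ge0$ be the least integer with $2^JL\ge\log(2t)$. Take $L_i,a_i,\mu_i$ from Lemma~\ref{lemma:tower}, and set
\[
M=\frac t{2^{16}},\qquad s=\frac{a_0M}2=\frac{\gamma t}{2^{33}L}.
\]
We assume $s\ge200$, since otherwise Theorem~\ref{thm:core} follows from $m\ge1$. We define two random measures on $\cX$.

\paragraph{The No-instance.}
For each $w>0$ in $\supp(\mu_{J+1})$, independently draw $\Poi(s\mu_{J+1}(\{w\})/w)$ points from $p$, and place mass $w$ on each. Let $\xi_\no$ be the sum of these point masses and the measure $sp$.

\paragraph{Configurations.}
For $0\le i\le J$, let $W_i$ be the random weight with
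\[
\Pr[W_i=w]=\frac{a_i\,\mu_i(\{w\})}{2w}\qquad(w>0),
\]
and $W_i=0$ with the remaining probability. This is well defined because $\mu_i$ has mass at most $2$ and is supported on $[a_i,\infty)$.

A \emph{configuration} $\cC$ is a finite list of \emph{atoms}, each with a location in $\cX$ and a level in $\{0,\dots,J\}$. Different atoms may share a location. A set of atoms is consistent, or lies in $A\in\cA$, if its set of locations does. The random measure $\xi_\cC$ is the sum of one point mass per atom, at its location. These masses are independent, and an atom of level $i$ has mass distributed as $W_i$.

To \emph{coarsen} an atom of level $i\ge1$, toss a coin. With probability $1/4$ the coin succeeds and the atom moves to level $i-1$. Otherwise the atom is deleted.

\paragraph{The Yes-instance.}
The initial configuration $\cC_0$ has $\Poi(4^JM)$ atoms of level $J$, with independent locations drawn from $p$. We modify it as follows. All choices are made by fixed rules that depend only on $\cC_0$ and the coins tossed so far.
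\begin{enumerate}
\item If $J=0$, do nothing.
\item If $J\ge1$ and $L=3k+8$, repeat the following \emph{round} while the configuration is inconsistent. Choose an inconsistent set of at most $k$ atoms. Repeatedly coarsen an atom of highest level in this set, until one is deleted or all have level $0$. In the latter case, halt and \emph{fail}.
\item Otherwise, $L=\lceil\log(2^{11}C_1k^3d)\rceil$. Let $V=4^JC_1k^2d$, and repeat the following \emph{round} $k+1$ times. Choose $A\in\cA$ that contains all current atoms of level $0$ and omits at most $V$ current atoms. If there is none, halt and \emph{fail}. Coarsen each omitted atom until it is deleted or has level $0$.
\end{enumerate}
Let $\cC^*$ be the final configuration, whether or not the process fails. Let $\xi_\yes=\xi_{\cC^*}$, with the weights drawn after the process ends.

\section{Correctness}

For $1\le i\le J$, let $U_i$ be the number of times an atom of level $i$ is coarsened.

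\begin{lemma}\label{lemma:process}
The configuration $\cC^*$ is consistent with probability at least $0.95$, and
\begin{equation}\label{eq:cost}
\sum_{i=1}^J2^{-L_{i-1}}\E[U_i]\le0.01.
\end{equation}
\end{lemma}
\begin{proof}
Draw the $J$ coins of each atom in advance, hidden from the process. Call an atom \emph{permanent} if all its coins succeed. The locations of the permanent atoms form a Poisson sample $I$ of $Mp$. The locations of the other atoms form an independent Poisson sample of $(4^J-1)Mp$. Every atom that reaches level $0$ is permanent.

Let $t_0=\lfloor t/200\rfloor\ge t/400$, so that $M\le t_0/100$. A sample of size $t$ contains $100$ disjoint blocks of size $2t_0$, and all of them are consistent if the whole sample is. So $2t_0$ samples are consistent with probability at least $2^{-1/100}>0.99$. By Markov's inequality, $|I|\le t_0$ with probability at least $0.99$. Therefore, if $S$ consists of $t_0$ fresh samples from $p$,
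\begin{equation}\label{eq:permanent}
\Pr[I\cup S\text{ is inconsistent}]\le0.02.
\end{equation}
We treat the three cases of the process in turn, using $L_{i-1}\ge iL$.
\begin{enumerate}
\item Every atom is permanent, so \eqref{eq:permanent} gives the first claim. The sum in \eqref{eq:cost} is empty.

\item Each round either fails or deletes an atom, so the process ends. If it does not fail, then $\cC^*$ is consistent. If it fails, then $I$ is inconsistent, which has probability at most $0.02$.

Fix $i\ge1$. Let $E_r$ be the event that round $r$ takes place and coarsens an atom of level $i$. Consider the moment just before the first such step of that round. All the chosen atoms have level at most $i$, because an atom of highest level goes first. They have at most $ik$ unused coins, which are independent of the history. If all these coins succeed, the round fails. Hence
\[
\Pr[\text{round $r$ fails}]\ge4^{-ik}\Pr[E_r].
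\]
At most one round fails, so $\sum_r\Pr[E_r]\le4^{ik}$. A round coarsens at most $k$ atoms of level $i$, so $\E[U_i]\le k4^{ik}$. The sum in \eqref{eq:cost} is therefore at most
\[
k\sum_{i\ge1}2^{i(2k-L)}=k\sum_{i\ge1}2^{-i(k+8)}\le2k\cdot2^{-k-8}<0.01.
\]

\item By \eqref{eq:permanent} and Markov's inequality, with probability at least $0.96$ the sample $I$ satisfies $\Pr_S[I\cup S\text{ is consistent}]\ge1/2$. Fix such an $I$. Apply Lemma~\ref{lemma:round} to this event, with $A_S\supseteq I\cup S$ and $Y=0$. We obtain $A^*\in\cA$, depending only on $I$, with
\[
I\subseteq A^*,\qquad p(\cX\setminus A^*)\le C_1k^2d/t_0.
\]
Given $I$, the expected number of atoms of $\cC_0$ outside $A^*$ is at most $4^JM\cdot C_1k^2d/t_0\le V/100$. So with probability at least $0.95$ overall, some $A^*\in\cA$ contains all permanent atoms and omits at most $V$ atoms of $\cC_0$. This set is a valid choice in every round, so the process does not fail.

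Suppose the process does not fail. An atom that is omitted in some round and survives has level $0$ afterwards, so it lies in every set chosen later. Thus each atom of $\cC^*$ is omitted by at most one of the $k+1$ chosen sets. Any $k$ or fewer atoms of $\cC^*$ therefore lie in a common member of $\cA$, and so $\cC^*$ is consistent.

At the start of a round, every omitted atom has level $J$ and none of its coins has been used. It reaches level $i$ with conditional probability $4^{i-J}$. Hence $\E[U_i]\le(k+1)V4^{i-J}\le2C_1k^3d\cdot4^i$, and the sum in \eqref{eq:cost} is at most
\[
2C_1k^3d\sum_{i\ge1}(4\cdot2^{-L})^i\le16C_1k^3d\cdot2^{-L}\le2^{-7}<0.01.\qedhere
\]
\end{enumerate}
\end{proof}

\begin{lemma}\label{lemma:tv}
The Poisson samples of $\xi_\yes$ and $\xi_\no$, averaged over the choice of these measures, are within total variation distance $0.02$.
\end{lemma}
\begin{proof}
We compare both with the Poisson sample of $\xi_{\cC_0}$. Let $\pi_i$ be the law of $\Poi(W_i)$, which is the number of sample points contributed by an atom of level $i$. For $j\ge1$,
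\begin{equation}\label{eq:pi}
\pi_i(j)=\frac{a_i}2\,\kappa_j(\mu_i).
\end{equation}

Since $4^JMa_J/2=s$, Poisson splitting describes the sample of $\xi_{\cC_0}$ as follows. Independently for each $j\ge1$, draw $\Poi(s\kappa_j(\mu_J))$ independent points from $p$, and include $j$ copies of each. The sample of $\xi_\no$ has the same description with $\mu_{J+1}$ in place of $\mu_J$. Indeed, the summand $sp$ contributes $\Poi(s)$ single points, which corresponds to the unit mass of $\mu_{J+1}$ at $0$. By \eqref{eq:close}, these two samples are within distance
\[
s\sum_{j\ge1}|\kappa_j(\mu_J)-\kappa_j(\mu_{J+1})|\le4s\cdot2^{-L_J}\le2s/t<0.01.
\]

Next, fix a $[0,1]$-valued function $\varphi$ on multisets. Let $\Phi(\cC)$ be its expectation on the Poisson sample of $\xi_\cC$. Condition on the history just before an atom of level $i$ is coarsened. Averaged over the coin, this step changes the law of that atom's contribution from $\pi_i$ to $\pi_i'=\frac34\delta_0+\frac14\pi_{i-1}$. The other contributions are independent of it and keep their laws. By \eqref{eq:pi}, \eqref{eq:close}, and $a_{i-1}=4a_i$,
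\[
d_{\textup{TV}}(\pi_i,\pi_i')\le\sum_{j\ge1}|\pi_i(j)-\pi_i'(j)|=\frac{a_i}2\sum_{j\ge1}|\kappa_j(\mu_i)-\kappa_j(\mu_{i-1})|\le2^{-L_{i-1}}.
\]
So the conditional expected change of $\Phi$ in this step is at most $2^{-L_{i-1}}$ in absolute value. Given $\cC_0$, the number of steps is bounded. Summing over the steps and using \eqref{eq:cost}, we get
\[
\bigl|\E\Phi(\cC^*)-\E\Phi(\cC_0)\bigr|\le\sum_{i=1}^J2^{-L_{i-1}}\E[U_i]\le0.01.
\]
Since $\varphi$ was arbitrary, the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Suppose $m\le s/200$. Define a test on multisets as follows. If the multiset has fewer than $m$ points, accept. Otherwise, order it at random and run the algorithm on the first $m$ points.

If $\cC^*$ is consistent, then so is the support of $\xi_\yes$. By Lemma~\ref{lemma:process}, the test accepts the sample of $\xi_\yes$ with probability at least $0.95\cdot\frac23>0.6$.

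By \eqref{eq:zero}, $\E[|\xi_\no|-s]\le\gamma s/200$. So with probability at least $0.99$ we have $|\xi_\no|\le(1+\gamma)s$, and then $\xi_\no/|\xi_\no|\ge(1-\gamma)p$. Since $|\xi_\no|\ge s\ge200$, Chebyshev's inequality shows that the sample has fewer than $m$ points with probability at most $0.01$. Hence the test accepts the sample of $\xi_\no$ with probability at most $\frac13+0.02<0.4$.

This contradicts Lemma~\ref{lemma:tv}. Therefore $m>s/200=\Omega(\gamma t/L)$, and $L=O(\min\{\log(2t),\log(2kd),k\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Fact~\ref{fact:upper}. Let $h=h_{2\eps}(\cH)$. The lower bound is trivial if $h=1$, so let $1\le t<h$. By Definition~\ref{def:h}, there are $f$ and a finitely supported $p$ with $\dist_p(f,\cH)>2\eps$ such that $t$ samples are consistent with probability greater than $1/2$. Let
\[
\cA_f=\bigl\{\{x\colon g(x)=f(x)\}\colon g\in\cH\bigr\}.
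\]
This family has certificate size at most $k$ and the same VC dimension as $\cH$.

Run a tester for $\cH$ on samples from $q$ labeled by $f$. If $\supp(q)$ is consistent, the labels are those of some $g\in\cH$, so the tester accepts with probability at least $2/3$. If $q\ge p/2$, then $\dist_q(f,\cH)>\eps$, so it rejects with probability at least $2/3$. Apply Theorem~\ref{thm:core} with $\gamma=1/2$. Take $t=h-1$ if $h$ is finite, and let $t\to\infty$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $p$ be finitely supported with $\dist_p(f,\cH)>\eps$. Draw a sequence $S$ of $N=\lceil(C_1+200)k^3d/\eps\rceil$ samples. Let $\tau$ be the largest number of disjoint sets of at most $k$ indices whose sample points form certificates. Removing such a largest family leaves a consistent sample, so some $A_S\in\cA_f$ omits $Y\le k\tau$ terms of $S$. Lemma~\ref{lemma:round}, with $\cE$ the whole space, gives $\eps N\le2k^2\E[\tau]+C_1k^2d$. Hence $\E[\tau]\ge100kd$.

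Deleting one index lowers $\tau$ by at most $1$, and at most $k\tau$ indices lower it at all. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} gives $\Var[\tau]\le k\E[\tau]$. By Chebyshev's inequality, $\tau\ge\E[\tau]/2\ge3d$ with probability at least $0.96$.

Now keep each index independently with probability $\rho=d^{-1/k}$. Each of the disjoint certificates survives independently with probability at least $1/d$. So if $\tau\ge3d$, one survives with probability at least $1-e^{-3}>0.95$. With probability at least $0.9$, at most $10\rho N$ indices are kept. Thus $\lceil10\rho N\rceil$ samples from $p$ are inconsistent with probability at least $0.8$, and
\[
h_\eps(\cH)\le\lceil10\rho N\rceil=O(k^3d^{1-1/k}/\eps).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma:tower}}\label{app:tower}

\begin{proof}
For $0\le i\le J$, let $b_i=L_i/16$ and
\[
P_i(w)=T_{L_i}\left(\frac{b_i+a_i-2w}{b_i-a_i}\right),
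\]
where $T_n$ is the Chebyshev polynomial with $T_n(\cos\theta)=\cos(n\theta)$. There are nodes $a_i=w_{i,0}<\dots<w_{i,L_i}=b_i$ with $P_i(w_{i,r})=(-1)^r$. Let
\[
\ell_{i,r}(w)=\prod_{r'\ne r}\frac{w-w_{i,r'}}{w_{i,r}-w_{i,r'}}
\]
be the Lagrange polynomials of these nodes. For $0\le w<a_i$, the product formula gives
\begin{equation}\label{eq:sign}
0\le(-1)^r\ell_{i,r}(w)\le|\ell_{i,r}(0)|.
\end{equation}
Interpolating $1$ and $P_i$ gives $\sum_r\ell_{i,r}(w)=1$ and $\sum_r|\ell_{i,r}(0)|=P_i(0)$. So the measure
\[
\nu_i=2\sum_{r\text{ odd}}|\ell_{i,r}(0)|\,\delta_{w_{i,r}}
\]
has mass $P_i(0)-1$. We have $a_i/b_i\le1/4$ and $9L_i^2a_i/b_i=144\gamma\cdot2^{-i-16}\le1$, so
\[
P_i(0)=\cosh\Bigl(2L_i\operatorname{artanh}\sqrt{a_i/b_i}\Bigr)\le\cosh\Bigl(3L_i\sqrt{a_i/b_i}\Bigr)\le1+144\gamma\cdot2^{-i-16}.
\]
Define $\mu_{J+1}=\delta_0+\sum_{i=0}^J\nu_i$. Since $288/2^{16}<1/200$, this measure satisfies \eqref{eq:zero} and has mass at most $2$.

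For $i=J,J-1,\dots,0$, obtain $\mu_i$ by moving the mass of $\mu_{i+1}$ below $a_i$ onto the nodes:
\begin{equation}\label{eq:sweep}
\mu_i=\mu_{i+1}\big|_{[a_i,\infty)}+\sum_{0\le w<a_i}\mu_{i+1}(\{w\})\sum_r\ell_{i,r}(w)\,\delta_{w_{i,r}}.
\end{equation}
This preserves the total mass, and $\mu_i$ is supported on $[a_i,\infty)$.

We show by downward induction that $\mu_i\ge\sum_{l<i}\nu_l$, and in particular $\mu_i\ge0$. This holds for $i=J+1$. Suppose it holds for $i+1$. The measures $\nu_0,\dots,\nu_i$ are supported on $[a_i,\infty)$, so the first term of \eqref{eq:sweep} is at least $\sum_{l\le i}\nu_l$. The second term is at least $-\nu_i$, by \eqref{eq:sign} and because $\mu_{i+1}$ is nonnegative with mass at most $2$. This completes the induction.

It remains to prove the inequality in \eqref{eq:close}. The signed measure $\sigma=\mu_i-\mu_{i+1}$ is supported on $[0,b_i]$ and has total variation norm at most $4$. Lagrange interpolation is exact up to degree $L_i$, so $\int w^r\,d\sigma=0$ for $0\le r\le L_i$. Expanding $e^{-w}$ and using $r!\ge(r/e)^r$, we obtain
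\[
\sum_{j\ge1}|\kappa_j(\sigma)|\le\sum_{u,v\ge0}\frac1{u!\,v!}\left|\int w^{u+v}\,d\sigma\right|\le4\sum_{r>L_i}\frac{(2b_i)^r}{r!}\le4\sum_{r>L_i}\left(\frac e8\right)^r\le4\cdot2^{-L_i}.\qedhere
\]
\end{proof}

\section{Optimality of the Dependence on Certificate Size}\label{app:tight}

\begin{proposition}
Let $n$ be a sufficiently large multiple of $10$, and let $k=\lceil10\log n\rceil$. There is a class $\cH$ with certificate size at most $k$ such that $h_{0.8}(\cH)>n/2$ and $m_{0.4}(\cH)=O(n/k)$.
\end{proposition}
\begin{proof}
Let $\cX=\{1,\dots,N\}$ with $N=10n$. Draw $10^kN$ independent uniform tuples in $\cX^k$, called \emph{edges}. A set \emph{contains} an edge if it contains all its entries. With probability $1-o(1)$, the following three properties hold.
\begin{enumerate}
\item \emph{Every set of size $n$ contains an edge.} This fails with probability at most $2^N(1-10^{-k})^{10^kN}\le(2/e)^N$.
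\item \emph{Every set of size $u\le0.8n$ contains at most $u/10$ edges.} For $u\ge1$, put $y=u/n$ and $r=\lfloor u/10\rfloor+1$. The failure probability for this $u$ is at most
\[
\binom Nu(Ny^k)^r\le\bigl((10e)^{10}Ny^{k-10}\bigr)^r=O(n^{-2}),
\]
because $0.8^k\le n^{-3}$. Now sum over $u$.
\item \emph{A uniform sample of size $n/2$ contains an edge with probability less than $1/2$.} The expectation of this probability is at most $10^kN\cdot20^{-k}=o(1)$.
\end{enumerate}
Fix such edges, and let $\cH$ consist of the indicators of sets that contain no edge. Its certificate size is at most $k$. By property 1, $\cH\subseteq\cH_n$, and the constant function $1$ has distance at least $0.9$ from $\cH$ under the uniform distribution. Property 3 then gives $h_{0.8}(\cH)>n/2$.

We claim that $\dist_p(f,\cH)\le0.3$ for every $f\in\cH_n$ and every $p$. Delete the lightest points of $f^{-1}(1)$ until at most $0.8n$ remain; this removes mass at most $0.2$. By property 2, any $r$ edges contained in the remaining set cover at least $10r$ points. By Hall's theorem, we can assign to each such edge $10$ of its points, with no point assigned twice. Deleting the lightest assigned point of each edge removes mass at most $0.1$ and leaves no edge. This proves the claim.

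Consequently, $\dist_p(f,\cH)>0.4$ implies $\dist_p(f,\cH_n)>0.1$. So a tester for $\cH_n$ at distance $0.1$ tests $\cH$ at distance $0.4$. By \cite{FH25,Wan26}, such a tester needs only $O(n/\log n)$ samples.
\end{proof}

\end{document}
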